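\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bA{\mathbb{A}}
\def\bS{\mathbb{S}}
\def\bE{\mathbb{E}}
\def\coa{\mathsf{a}}
\def\cob{\mathsf{b}}
\def\coc{\mathsf{c}}
\def\ri{\mathrm{i}}
\newcommand{\zn}[1]{[\![#1]\!]_q}

\title[Coefficients measurable in two variables]{Elliptic equations with coefficients measurable in two variables: the sharp range of solvability and weak uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Second order elliptic equations in non-divergence form are shown to be uniquely solvable in $W^2_p(\bR^d)$, for the sharp range of $p$, when the leading coefficients are measurable in two variables and have small mean oscillation in the rest. The two variables may change from ball to ball. We then show that the associated martingale problem is well posed, with no restriction on the class of its solutions.
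\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
a^{jk}(x)u_{x^jx^k}+b^j(x)u_{x^j}+c(x)u-\lambda u=f\quad\text{in}\quad\bR^d,\quad d\ge2,
\end{equation}
where the matrix $a=(a^{jk})$ has eigenvalues in $[\delta,\delta^{-1}]$ and has no regularity in two of the variables. We write $x=(y,z)$, where $y=(x^1,x^2)\in\bR^2$ and $z\in\bR^{d-2}$.

Two classical examples limit what can be expected. Ural'tseva \cite{Ur} showed that, for a given $p\ne2$, solvability in $W^2_p$ may fail even if $a$ depends only on $y$. Nadirashvili \cite{Na} (see also \cite{Sa}) showed that the martingale problem may have several solutions if $a$ is a measurable function of three variables.

On the positive side, VMO coefficients were treated in \cite{CFL}. Kim and Krylov \cite{KK} proved the solvability in $W^2_p$, $p>2$, for $a$ measurable in one variable and VMO in the others. Krylov \cite{Kr09} let this variable depend on the ball, Dong \cite{D1,D2} removed the restriction $p>2$, and weighted estimates for a variable direction are given in \cite{KR}. Much less is known for two variables (see the survey \cite{D3}). Dong and Krylov \cite{DK} proved the solvability for $a$ measurable in $y$ and VMO in $z$ when $2<p<2+\theta_0$, with an unspecified $\theta_0(\delta)>0$, and also when $p=2$ if $a$ is uniformly continuous in $z$. The sharp range of $p$ is known in the plane, where it comes from the theory of quasiconformal mappings \cite{AIS,AIM,AFS}.

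We prove that in every dimension equation \eqref{eq} is uniquely solvable in $W^2_p$ for large $\lambda$ whenever
\begin{equation}\label{range}
\frac{2\kappa}{\kappa+1}<p<\frac{2\kappa}{\kappa-1}.
\end{equation}
Here $\kappa$ bounds the ratio of the eigenvalues of the $2\times2$ block $(a^{jk})_{j,k\le2}$. The other entries of $a$ have no influence on the range, and one can always take $\kappa=\delta^{-2}$. The result fails for every $p$ outside \eqref{range}, the endpoints included. The two distinguished variables may be curvilinear and may depend on the ball. Coefficients measurable in only one variable correspond to $\kappa=1$, that is, to $1<p<\infty$. Thus our theorem contains the main theorems of \cite{KK,Kr09} and the elliptic results of \cite{DK}. We do not consider weights, time-dependent coefficients, or the hierarchical coefficients of \cite{D1} in dimensions $d\ge4$.

One purpose of such theorems is to prove weak uniqueness for diffusions. The usual argument needs solvability for some $p\ge d$, which \eqref{range} does not provide if $d\ge3$ and $\kappa$ is large. For coefficients measurable in two fixed space variables (and allowed to depend on time), Krylov \cite{Kr19} proved weak uniqueness among the ``good'' solutions, namely those which satisfy an additional a priori estimate. For time-independent coefficients we prove uniqueness among \emph{all} solutions, for every $\delta$, and again the two variables may depend on the ball. By Nadirashvili's example, two cannot be replaced by three.

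The proofs have two main steps. The first is the $L_p$-estimate for $a=a(y)$. As in \cite{KK,DK} we take the Fourier transform in $z$, and we use a differential inequality from \cite{DK} for the modulus of the transform. The sharp function method of those papers starts from $L_2$ and does not reach $p<2$. Instead we combine the inequality with the planar theorem of \cite{AIS} to get pointwise bounds by maximal functions, and then apply an operator-valued multiplier theorem. Local bounds have been used in a similar way to verify the hypotheses of such theorems by Kunstmann \cite{Ku}. The passage to general $a$ follows the level set method of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}.

The second step shows that every nonnegative integrable solution of the adjoint equation with data in $L_2$ belongs to $L_2$. The idea of absorbing a norm of the Green's measure goes back to Stroock and Varadhan \cite{SV}. We apply it to the $L_2$-norm at a fixed small scale, which is finite a priori. Below that scale we use Aleksandrov's estimate for a two-dimensional projection of the measure.

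Section \ref{sec_main} contains the statements and the examples showing sharpness. Coefficients independent of $z$ are treated in Section \ref{sec_model}. Section \ref{sec_aux} provides an approximation lemma, from which we derive the solvability in Section \ref{sec_Lp} and the weak uniqueness in Section \ref{sec_weak}.

\section{Main results}\label{sec_main}

Fix $\delta\in(0,1)$ and $K\ge0$. Let $\bS_\delta$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\delta,\delta^{-1}]$. Vectors and matrices carry the Euclidean norm. Set
$$
L_0u=a^{jk}u_{x^jx^k},\qquad Lu=L_0u+b^ju_{x^j}+cu.
$$

\begin{assum}\label{as1}
The functions $a$, $b$, $c$ are Borel measurable on $\bR^d$, $a$ takes values in $\bS_\delta$, $|b|\le K$, and $|c|\le K$.
\end{assum}

For $\kappa\ge1$ let $J_\kappa$ be the interval \eqref{range}, with $J_1=(1,\infty)$. Equivalently, $p\in J_\kappa$ means $|1/p-1/2|<1/(2\kappa)$. Let $\bA_\kappa$ be the set of Borel $\bS_\delta$-valued functions of $y\in\bR^2$ whose upper left $2\times2$ block $\coa(y)$ has at least one of the following properties:
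\begin{enumerate}
\item[(i)] for every $y$, the larger eigenvalue of $\coa(y)$ is at most $\kappa$ times the smaller one;
\item[(ii)] $\coa$ depends only on $y^1$.
\end{enumerate}
If $\kappa=\delta^{-2}$, then $\bA_\kappa$ consists of all Borel $\bS_\delta$-valued functions of $y$.

\begin{assum}[$\kappa,\gamma$]\label{as2}
There is an $R_0>0$ with the following property. For each ball $B$ of radius $r\le R_0$ there are a Cartesian coordinate system with origin at the center of $B$, an $\hat a\in\bA_\kappa$, and a $C^1$ map $\psi:B\to\bR^d$ such that, in this system, $\psi(0)=0$, $\psi_x(0)=I$, the Lipschitz constant of $\psi_x$ is at most $\gamma/r$, and
$$
\int_B|a(x)-\hat a(\psi^1(x),\psi^2(x))|\,dx\le\gamma|B|.
$$
\end{assum}

\begin{rem}\label{rem_ex}
Suppose that $a$ is measurable in $y$ and VMO in $z$, that is,
$$
r^{2-2d}\int_{|y-y_0|<r}\int_{|z-z_0|<r}\int_{|\bar z-z_0|<r}|a(y,z)-a(y,\bar z)|\,d\bar z\,dz\,dy\to0
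$$
as $r\to0$, uniformly in $(y_0,z_0)$. Take $\psi(x)=x$ and let $\hat a$ be the average of $a$ in $z$. Then Assumption \ref{as2} holds for every $\gamma>0$, with $\kappa$ any bound for the eigenvalue ratio of $(a^{jk})_{j,k\le2}$. Indeed, (i) is preserved by averaging, since the larger eigenvalue is a convex function of the matrix and the smaller one is concave.

Similarly, by (ii), the coefficients of \cite{KK} satisfy the assumption with $\kappa=1$ and every $\gamma>0$. In \cite{Kr09}, $a$ is close on each small ball to a function of $\phi(x)$, where $|\phi_x|^{-1}$ and $|\phi_{xx}|$ are uniformly bounded. This is also the case $\kappa=1$: direct the first axis along $\phi_x(0)$ and take $\psi=((\phi-\phi(0))/|\phi_x(0)|,x^2,\dots,x^d)$.
\end{rem}

Assumption \ref{as1} is in force throughout. We abbreviate $L_p=L_p(\bR^d)$ and $W^k_p=W^k_p(\bR^d)$. The notation $N(d,\dots)$ lists the quantities on which a constant depends.

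\begin{thm}\label{main}
Let $\kappa\ge1$ and $p\in J_\kappa$. There are $\gamma>0$ and $N$, depending only on $d,\delta,\kappa,p$, such that under Assumption \ref{as2} $(\kappa,\gamma)$ the following holds with some $\lambda_0=\lambda_0(d,\delta,\kappa,p,K,R_0)\ge1$. For every $\lambda\ge\lambda_0$ and $f\in L_p$, equation \eqref{eq} has exactly one solution in $W^2_p$. Moreover, for such $\lambda$ and all $u\in W^2_p$,
\begin{equation}\label{est}
\lambda\|u\|_{L_p}+\sqrt\lambda\|u_x\|_{L_p}+\|u_{xx}\|_{L_p}\le N\|Lu-\lambda u\|_{L_p}.
\end{equation}
\end{thm}

In particular, for arbitrary $a$ measurable in $y$ and VMO in $z$ the theorem applies when $2/(1+\delta^2)<p<2/(1-\delta^2)$. It rests on the following special case, in which $\lambda$ need not be large.

\begin{thm}\label{model}
Let $a=a(y)\in\bA_\kappa$, $b=0$, $c=0$, and $p\in J_\kappa$. Then \eqref{est} holds for all $\lambda\ge0$ and $u\in W^2_p$ with $N=N(d,\delta,\kappa,p)$. For $\lambda>0$ and $f\in L_p$, equation \eqref{eq} has exactly one solution $u\in W^2_p$. If also $f\in L_q$ for some $q\in J_\kappa$, then $u\in W^2_q$.
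\end{thm}

Let $c=0$ and let $X_t$ be the coordinate process on $C([0,\infty),\bR^d)$. A probability measure on this space solves the martingale problem for $L$ if $v(X_t)-\int_0^tLv(X_s)\,ds$ is a martingale for each $v\in C_0^\infty(\bR^d)$.

\begin{thm}\label{weak}
There is a $\gamma=\gamma(d,\delta)>0$ such that, if $c=0$ and Assumption \ref{as2} $(\delta^{-2},\gamma)$ holds, then for every $x\in\bR^d$ the martingale problem for $L$ has exactly one solution with $X_0=x$. In other words, weak existence and weak uniqueness hold for
$$
dX_t=\sqrt{2a(X_t)}\,dw_t+b(X_t)\,dt,\qquad X_0=x.
$$
\end{thm}

Our last result is that $J_\kappa$ cannot be enlarged. It follows from known planar examples and Theorem \ref{model}.

\begin{thm}\label{sharp}
Let $\kappa>1$, $\delta=\kappa^{-1/2}$, and $p\in(1,\infty)\setminus J_\kappa$. Then there is an $a\in\bA_\kappa$ such that $L_0-\lambda:W^2_p\to L_p$ is not bijective for any $\lambda>0$.
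\end{thm}

\begin{proof}
We take $L_0=A+\Delta_z$, where $A=\sum_{j,k\le2}\coa^{jk}(y)D_jD_k$ and $\coa$ has eigenvalues in $[\delta,\delta^{-1}]$. Fix $\lambda>0$ and a function $\zeta\in C_0^\infty(\{|x|<1\})$ equal to $1$ near the origin. Put $w_\varepsilon=\exp(\varepsilon\sqrt{1+|x|^2})$. The operator $w_\varepsilon^{-1}L_0w_\varepsilon-L_0:W^2_2\to L_2$ has norm $O(|\varepsilon|)$. Hence, by Theorem \ref{model},
\begin{equation}\label{weights}
L_0-\lambda:w_\varepsilon W^2_2\to w_\varepsilon L_2\quad\text{is bijective for small }|\varepsilon|.
\end{equation}

Let $p\ge2\kappa/(\kappa-1)$. Astala, Faraco, and Sz\'ekelyhidi \cite{AFS} constructed a measurable $\coa$ as above and a $W^2_2$ solution of $Av=0$ in the unit disk such that $|v_{yy}|^{2\kappa/(\kappa-1)}$ is not integrable over any subdisk. Set $\coa=I$ outside the disk. Then $\zeta v\in W^2_2\setminus W^2_p$, while $f=(L_0-\lambda)(\zeta v)\in L_p$ by the planar Sobolev embedding. Since $W^2_p\subset w_\varepsilon W^2_2$ for $\varepsilon>0$, a solution of $L_0u-\lambda u=f$ in $W^2_p$ would equal $\zeta v$ by \eqref{weights}. So there is none.

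For the remaining $p$ we use the classical Gilbarg--Serrin operator, with $\coa=\delta(I+(\kappa-1)yy^*/|y|^2)$. Let $\alpha=1-1/\kappa$ and $v_t=(|y|^2+t^2)^{\alpha/2}$. Then
$$
Av_t=\delta\alpha(\kappa+1)t^2(|y|^2+t^2)^{\alpha/2-2}.
$$
If $p<2\kappa/(\kappa+1)$, then $\zeta v_0\in W^2_p\setminus W^2_2$, and $f=(L_0-\lambda)(\zeta v_0)$ is in $L_2$ and has compact support. Now \eqref{weights} with $\varepsilon<0$ gives a second solution, which lies in $w_\varepsilon W^2_2\subset W^2_2\cap W^2_p$.

If $p=2\kappa/(\kappa+1)$, then $(2-\alpha)p=2$, so $\|Av_t\|_{L_p(\bR^2)}$ is finite and independent of $t>0$. Thus $(L_0-\lambda)(\zeta v_t)$ stays bounded in $L_p$ as $t\downarrow0$, whereas $\|\zeta v_t\|_{W^2_p}\to\infty$ by Fatou's lemma. By the open mapping theorem, $L_0-\lambda$ is not bijective.
\end{proof}

\section{Proof of Theorem \ref{model}}\label{sec_model}

We denote balls in $\bR^d$ by $B_r(x)$ and disks in $\bR^2$ by $B'_r(y)$, and omit the center if it is the origin. The average of $g$ over $B$ is $(g)_B$. In either space $M$ is the centered Hardy--Littlewood maximal operator, and $M_sg=(M|g|^s)^{1/s}$.

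Each of the properties (i) and (ii) is preserved under mollification and under the replacement of $a$ by $ta+(1-t)I$, $t\in[0,1]$. By the method of continuity, used in $W^2_p$ and in $W^2_p\cap W^2_q$, it is therefore enough to prove \eqref{est}. In doing so we may assume that $u\in C_0^\infty(\bR^d)$, $\lambda>0$, and $a$ is smooth. Until the last paragraph of the section we suppose that (i) holds. Set
$$
A=\sum_{j,k\le2}a^{jk}(y)D_jD_k.
$$

The first lemma is a known consequence of \cite{AIS}; compare \cite{AIM}.

\begin{lem}\label{plane}
For $p\in J_\kappa$ and $v\in C_0^\infty(\bR^2)$,
$$
\|v_{yy}\|_{L_p(\bR^2)}\le N(\delta,\kappa,p)\|Av\|_{L_p(\bR^2)}.
$$
\end{lem}

\begin{proof}
Let $\partial=(D_1-\ri D_2)/2$, $\bar\partial=(D_1+\ri D_2)/2$, and $\tau=(\kappa-1)/(\kappa+1)$, so that $J_\kappa=(1+\tau,1+1/\tau)$. Let $\mathcal S=\partial\bar\partial^{-1}$ be the Beurling transform. The theorem of Astala, Iwaniec, and Saksman \cite{AIS} says that $I-\mu\mathcal S$ is invertible on $L_p(\bR^2)$ for $p$ in this interval and any measurable $\mu$ with $|\mu|\le\tau$. Hence
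\begin{equation}\label{beltrami}
\|\bar\partial F\|_{L_p(\bR^2)}\le N\|\bar\partial F-\mu\,\partial F\|_{L_p(\bR^2)},\qquad F\in C_0^\infty(\bR^2).
\end{equation}
Here $N$ can be taken to depend only on $\tau$ and $p$. Otherwise there would be pairs $(\mu_n,F_n)$ violating \eqref{beltrami} with $N=n$. After dilations and translations the supports of the $F_n$ are disjoint subsets of one disk, and \eqref{beltrami} fails for a single $\mu$ equal to $\mu_n$ on the support of $F_n$.

We may assume that $v$ is real. For $F=\partial v$ we have $\bar\partial F=\Delta v/4$ and
$$
\frac{Av}{2\operatorname{tr}\coa}=\bar\partial F+\Re(\nu\,\partial F),\qquad\nu=\frac{a^{11}-a^{22}+2\ri a^{12}}{\operatorname{tr}\coa}.
$$
By (i), $|\nu|\le\tau$. So $\Re(\nu\,\partial F)=-\mu\,\partial F$ with some $|\mu|\le\tau$, and the lemma follows from \eqref{beltrami} and the Calder\'on--Zygmund inequality.
\end{proof}

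The next lemma will be used both in $\bR^2$ and in $\bR^d$.

\begin{lem}\label{local}
Let $1<p<\infty$ and let $\mathcal L=\alpha^{jk}D_jD_k$ have bounded measurable coefficients on $\bR^n$. Suppose that
$$
\|v_{xx}\|_{L_p(\bR^n)}\le N_0\|t\mathcal Lv+(1-t)\Delta v\|_{L_p(\bR^n)}
$$
for all $t\in[0,1]$ and $v\in C_0^\infty(\bR^n)$. Then for any ball $B$ of radius $R$ and $f\in L_p(B)$ there is a $w$ such that $\mathcal Lw=f$ in $B$ and $\|w\|_{W^2_p(B)}\le N(n,p,R)N_0\|f\|_{L_p(B)}$.
\end{lem}

\begin{proof}
The operators $Q_t=t\alpha^{jk}D_jD_k\Delta^{-1}+(1-t)I$ are bounded on $L_p(\bR^n)$. They are uniformly bounded below, since $\Delta C_0^\infty$ is dense in $L_p(\bR^n)$. As $Q_0=I$, the operator $Q_1$ is invertible. Take $v_i\in C_0^\infty$ with $\Delta v_i\to Q_1^{-1}(f1_B)$ in $L_p(\bR^n)$. By Poincar\'e's inequality, after subtracting suitable affine functions the $v_i$ converge in $W^2_p(B)$ to the required $w$.
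\end{proof}

The Fourier transform in $z$, with dual variable $\xi=(\xi^3,\dots,\xi^d)$, turns $L_0-\lambda$ into the planar operator
$$
L_\xi=A+2\ri\sum_{j\le2}\cob^jD_j-\coc,
$$
where
$$
\cob^j=\sum_{k\ge3}a^{jk}\xi^k,\qquad\coc=\lambda+\sum_{j,k\ge3}a^{jk}\xi^j\xi^k.
$$
If $d=2$, we read $\xi=0$. For complex-valued $v$ on $\bR^2$ put
$$
\rho=\rho(\xi)=(\lambda+|\xi|^2)^{1/2},\qquad[v]_\xi=\rho^2|v|+\rho|v_y|.
$$

\begin{lem}\label{pointwise}
Let $s\in J_\kappa$, $s<2$, and $s^*=2s/(2-s)$. Then for $v\in C_0^\infty(\bR^2)$ and $y_0\in\bR^2$,
$$
\big([v]_\xi^{s^*}\big)_{B'_{1/\rho}(y_0)}^{1/s^*}\le N(d,\delta,\kappa,s)\,M_s(L_\xi v)(y_0).
$$
\end{lem}

\begin{proof}
After a translation and a dilation, $y_0=0$ and $\rho=1$. Put $g=L_\xi v$. Near a point where $v\ne0$, write $v=|v|e^{\ri\phi}$. Then
$$
\Re(e^{-\ri\phi}g)=A|v|-(a^{jk}\vartheta^j\vartheta^k+\lambda)|v|,\qquad\vartheta=(\phi_y,\xi)\in\bR^d.
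$$
Since $\delta|\xi|^2+\lambda\ge\delta$, we get the inequality of \cite{DK}:
\begin{equation}\label{kato}
A|v|-\delta|v|\ge-|g|\quad\text{on }\{v\ne0\}.
\end{equation}

Let $R=8/\delta$, $y_1\in\bR^2$, and $D=B'_R(y_1)$. Lemmas \ref{plane} and \ref{local} give a solution $w\in W^2_s(D)\subset C(\bar D)$ of $Aw=-|g|$. After adding a constant, $0\le w\le N\|g\|_{L_s(D)}$. Also $w\in C^2(D)$, because $a$ is smooth and $|g|$ is Lipschitz. Since $A|y-y_1|^2\le4/\delta$, the nonnegative function
$$
\Phi=w+R^{-2}\big(|y-y_1|^2+4\delta^{-2}\big)\sup_D|v|
$$
satisfies $A\Phi-\delta\Phi\le-|g|$ in $D$, and $\Phi\ge|v|$ on $\partial D$. At a positive interior maximum of $|v|-\Phi$ we would have $v\ne0$ and, by \eqref{kato}, $A(|v|-\Phi)>0$, which is impossible. Therefore
$$
|v(y_1)|\le\Phi(y_1)\le N\|g\|_{L_s(D)}+\tfrac1{16}\sup_D|v|.
$$
Let $\omega(y)=(R+|y|)^2$. Then $\omega\le4\omega(y_1)$ on $D$, and $\|g\|_{L_s(D)}\le N\omega(y_1)M_sg(0)$. Hence the finite number $Z=\sup|v|/\omega$ satisfies $Z\le NM_sg(0)+Z/4$, and
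\begin{equation}\label{growth}
|v(y)|\le N(1+|y|^2)M_sg(0),\qquad y\in\bR^2.
\end{equation}

Now let $\eta=(1+|y|^2)^{-3}$ and $W=\eta v$. As $|\eta_y|+|\eta_{yy}|\le N\eta$, we have $|AW|\le\eta|g|+N(|W|+|W_y|)$. By Lemma \ref{plane}, the interpolation inequality for $W_y$, and \eqref{growth},
$$
\|W\|_{W^2_s(\bR^2)}\le N\|\eta g\|_{L_s(\bR^2)}+N\|\eta v\|_{L_s(\bR^2)}\le NM_sg(0).
$$
The embedding $W^2_s(\bR^2)\subset W^1_{s^*}(\bR^2)$ completes the proof.
\end{proof}

\begin{lem}\label{square}
Let $p\in J_\kappa$. For any finite collections $\xi_i\in\bR^{d-2}$ and $v_i\in W^2_p(\bR^2)$,
$$
\Big\|\Big(\sum_i[v_i]_{\xi_i}^2\Big)^{1/2}\Big\|_{L_p(\bR^2)}\le N\Big\|\Big(\sum_i|L_{\xi_i}v_i|^2\Big)^{1/2}\Big\|_{L_p(\bR^2)},
$$
where $N=N(d,\delta,\kappa,p)$.
\end{lem}

\begin{proof}
We may assume that $v_i\in C_0^\infty$. Choose $s\in J_\kappa$ such that $s<\min(p,2)$ and $s^*>\max(p,2)$. If $p\le2$, any $s\in J_\kappa$ below $p$ will do, and if $p>2$ we take $s$ close to $2$. The exponents $\sigma$ and $p'$ conjugate to $s^*$ and $p$ satisfy $\sigma<\min(p',2)$.

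Let $g_i=L_{\xi_i}v_i$ and $h_i\ge0$. By Fubini's theorem, H\"older's inequality, and Lemma \ref{pointwise},
$$
\int[v_i]_{\xi_i}h_i\,dy=\int\big([v_i]_{\xi_i}h_i\big)_{B'_{1/\rho(\xi_i)}(y)}\,dy\le N\int M_sg_i\,M_\sigma h_i\,dy.
$$
By the Fefferman--Stein inequality \cite{FS}, $M$ is bounded on $L_r(\ell_t)$ for $r,t\in(1,\infty)$. So $M_s$ is bounded on $L_p(\ell_2)$ and $M_\sigma$ is bounded on $L_{p'}(\ell_2)$. It remains to sum over $i$ and take the supremum over $(h_i)$ in the unit ball of $L_{p'}(\ell_2)$.
\end{proof}

We turn to \eqref{est}. Lemma \ref{square} with one term and Lemma \ref{plane} give
$$
\|[v]_\xi\|_{L_p(\bR^2)}+\|v_{yy}\|_{L_p(\bR^2)}\le N\|L_\xi v\|_{L_p(\bR^2)}.
$$
For $d=2$ this is \eqref{est}, so let $d\ge3$. The same bound holds for $tL_\xi+(1-t)(\Delta_y-\rho^2)$. Hence $L_\xi$ has an inverse $T(\xi):L_p(\bR^2)\to W^2_p(\bR^2)$. The inverse is smooth in $\xi$, since $L_\xi$ is a polynomial in $\xi$.

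A family of operators on $L_p(\bR^2)$ is called $R$-bounded, with constant $N_0$, if
$$
\|(T_ig_i)\|_{L_p(\ell_2)}\le N_0\|(g_i)\|_{L_p(\ell_2)}
$$
for all finite sequences $T_i$ from the family and $g_i\in L_p(\bR^2)$. Sums and products of $R$-bounded families are $R$-bounded, and so is the family of multiplications by functions with a common bound. We use the following multiplier theorem (\cite{SW}; see also \cite{KW}). If $\mathcal M(\xi)$ is a smooth operator-valued function and the operators $|\xi|^{|\alpha|}D^\alpha_\xi\mathcal M(\xi)$, $\xi\ne0$, $|\alpha|\le d-2$, form an $R$-bounded family with constant $N_0$, then $\mathcal M$ is a Fourier multiplier on $L_p(\bR^{d-2};L_p(\bR^2))=L_p$ of norm at most $N(d,p)N_0$.

In what follows the families are indexed by $\xi$, their constants do not depend on $\lambda$, and $j=1,2$. By Lemma \ref{square}, $\rho^2T$ and $\rho D_jT$ are $R$-bounded. The formula for $L_\xi$ then shows that $\rho^{|\beta|}(D_\xi^\beta L_\xi)T$ is $R$-bounded for every multi-index $\beta\ne0$. For $\alpha\ne0$, the derivative $D^\alpha_\xi T$ is a linear combination of the products
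$$
T(D_\xi^{\beta_1}L_\xi)T\cdots(D_\xi^{\beta_n}L_\xi)T,\qquad\beta_1+\dots+\beta_n=\alpha,\quad\beta_i\ne0.
$$
Consequently, $\rho^{2+|\alpha|}D^\alpha_\xi T$ and $\rho^{1+|\alpha|}D_jD^\alpha_\xi T$ are $R$-bounded. By the Leibniz rule the multiplier theorem applies to $\lambda T$, $\xi^k\xi^lT$, and $\xi^kD_jT$, where $k,l\ge3$.

If $f=L_0u-\lambda u$, then the Fourier transforms in $z$ are related by $\tilde u(\cdot,\xi)=T(\xi)\tilde f(\cdot,\xi)$. Hence
$$
\lambda\|u\|_{L_p}+\|u_{zz}\|_{L_p}+\|u_{yz}\|_{L_p}\le N\|f\|_{L_p}.
$$
The equation now gives $\|Au\|_{L_p}\le N\|f\|_{L_p}$, and Lemma \ref{plane}, used for each $z$, bounds $u_{yy}$. Interpolation bounds $\sqrt\lambda u_x$. This proves the theorem in case (i).

Property (i) was used only through Lemma \ref{plane}, so in case (ii) we need only prove that lemma. Consider the operator $a^{11}(y^1)D_t^2+A$ in the variables $(t,y^1,y^2)$. Its coefficients depend only on $y^1$, and its block corresponding to $(t,y^1)$ is $a^{11}I$. It thus falls under case (i) with $d=3$ and $\kappa=1$. Apply \eqref{est} with $\lambda=0$ to $\eta(\varepsilon t)v(y)$, where $0\ne\eta\in C_0^\infty(\bR)$, multiply by $\varepsilon^{1/p}$, and let $\varepsilon\to0$. This yields Lemma \ref{plane} for all $p\in(1,\infty)$.\qed

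\section{Auxiliary results}\label{sec_aux}

In this section $\hat a\in\bA_\kappa$ and $\hat L=\hat a^{jk}(y)D_jD_k$. The constants in the statements depend only on $d$, $\delta$, $\kappa$, and the exponents involved. We first record that solutions of equations with $\hat L$ are smooth in $z$.

\begin{lem}\label{interior}
Let $s,q\in J_\kappa$, $s\le q$, $h\in W^2_s(B_3)$, and $\hat Lh=F\in C^\infty(\bar B_3)$. Then
$$
\sum_{|\alpha|\le d}\|D_z^\alpha h\|_{W^2_q(B_2)}\le N\big(\|h\|_{W^2_s(B_3)}+\|F\|_{C^d(B_3)}\big).
$$
\end{lem}

\begin{proof}
Let $2\le r<R\le3$ and $t\in[s,q]$. Suppose that $v\in W^2_s(B_R)\cap W^1_t(B_R)$ and $\hat Lv\in L_t(B_R)$. If $\zeta\in C_0^\infty(B_R)$ equals $1$ on $B_r$, then $(\hat L-1)(\zeta v)\in L_s\cap L_t$. By Theorem \ref{model}, $\zeta v\in W^2_t$ and
\begin{equation}\label{step}
\|v\|_{W^2_t(B_r)}\le N\big(\|\hat Lv\|_{L_t(B_R)}+\|v\|_{W^1_t(B_R)}\big),
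\end{equation}
with $N$ depending also on $r$, $R$, and $t$. Using the Sobolev embedding and \eqref{step} alternately, finitely many times, we estimate $h$ in $W^2_q(B_{5/2})$. Since $\hat L$ commutes with translations in $z$, we can then apply \eqref{step} with $t=q$ to the difference quotients of $h$ in $z$. This estimates $h_z$ in $W^2_q$ on a slightly smaller ball, and $\hat Lh_z=F_z$ there. After $d$ such steps we get the result.
\end{proof}

For functions $V$ on $\bR^d$ put
$$
\zn V=\sum_{|\alpha|\le d}\|D_z^\alpha V\|_{W^2_q},\qquad V^*(y)=\operatorname*{ess\,sup}_z\,(|V|+|V_x|+|V_{xx}|)(y,z).
$$
The Sobolev embedding in $y$ for fixed $z$, followed by the embedding in $z$ for fixed $y$, gives
\begin{equation}\label{embed}
\|V\|_{W^1_\infty}\le N\|V^*\|_{L_q(\bR^2)}\le N\zn V,\qquad q>2.
\end{equation}

We say that $B_4$ is in \emph{standard position} if $\gamma\le1/10$ and the conditions of Assumption \ref{as2} $(\kappa,\gamma)$ hold for $B=B_4$ in the given coordinates. Under that assumption, with $\gamma\le1/10$, every ball of radius at most $R_0$ is brought to standard position by a rigid motion and a dilation.

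In standard position, $|\psi_x-I|\le\gamma$, $|\psi(x)-x|\le\gamma|x|$, and $|\psi_{xx}|\le N\gamma$ in $B_4$. Thus $\psi$ is a $C^{1,1}$ diffeomorphism onto its image, with uniform bounds for $\psi$ and $\psi^{-1}$, and
$$
\psi(B_1)\subset B_{3/2},\qquad\psi(B_2)\subset B_{5/2},\qquad\psi(B_4)\supset B_3.
$$
By the chain rule, almost everywhere in $B_4$,
\begin{equation}\label{chain}
|L_0(v\circ\psi)-(\hat Lv)\circ\psi|\le\theta\,(|v_x|+|v_{xx}|)\circ\psi,
\end{equation}
where $\theta=N(|a-\hat a(\psi^1,\psi^2)|+\gamma)$ satisfies
\begin{equation}\label{theta}
0\le\theta\le N,\qquad\int_{B_4}\theta\,dx\le N\gamma.
\end{equation}

\begin{lem}\label{approx}
Let $B_4$ be in standard position, let $s_0<s<q$ belong to $J_\kappa$, and put $\beta=1/s_0-1/s$. Let $u\in W^2_s(B_4)$, $F\in C^\infty(\bar B_4)$, and
$$
E=\|u_{xx}\|_{L_s(B_4)}+\|F\|_{C^d(B_4)}.
$$
Let $\ell$ be the affine function for which $u-\ell$ and its gradient have mean zero on $B_4$. Then there is a function $V$ on $\bR^d$ such that $\hat LV=F$ in $B_{3/2}$, $\zn V\le NE$, and
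$$
\|u-\ell-V\circ\psi\|_{W^2_1(B_1)}\le N\|L_0u-F\|_{L_s(B_4)}+N\gamma^\beta E.
$$
\end{lem}

\begin{proof}
On $B_3$ let $v=(u-\ell)\circ\psi^{-1}$ and $e=\hat Lv-F$. By Poincar\'e's inequality, $\|v\|_{W^2_s(B_3)}\le NE$. Since $L_0\ell=0$,
$$
e\circ\psi=\big[(\hat Lv)\circ\psi-L_0(v\circ\psi)\big]+[L_0u-F]+[F-F\circ\psi].
$$
The last bracket is at most $N\gamma E$ in absolute value. For the first one we use \eqref{chain}, H\"older's inequality, and the bound $\|\theta\|_{L_{1/\beta}(B_4)}\le N\gamma^\beta$, which follows from \eqref{theta}. We obtain
$$
\|e\|_{L_{s_0}(B_3)}\le N\|L_0u-F\|_{L_s(B_4)}+N\gamma^\beta E\le NE.
$$
Theorem \ref{model} with $\lambda=0$ and Lemma \ref{local} give a $w$ with $\hat Lw=e$ in $B_3$ and $\|w\|_{W^2_{s_0}(B_3)}\le N\|e\|_{L_{s_0}(B_3)}$. Then $h=v-w$ satisfies $\hat Lh=F$ and $\|h\|_{W^2_{s_0}(B_3)}\le NE$.

Take $V=\chi h$, where $\chi\in C_0^\infty(B_2)$ equals $1$ on $B_{3/2}$. Lemma \ref{interior} gives $\zn V\le NE$. The last assertion holds because $u-\ell-V\circ\psi=w\circ\psi$ in $B_1$.
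\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_Lp}

Fix $s_0<s<p<q$ in $J_\kappa$, depending only on $\kappa$ and $p$, and let $\beta=1/s_0-1/s$. In this section $N=N(d,\delta,\kappa,p)$, while $N'$ may also depend on $R_0$ and $K$.

\begin{thm}\label{level}
Let Assumption \ref{as2} $(\kappa,\gamma)$ hold with $\gamma\le1/10$, and let $u\in C_0^\infty(\bR^d)$ vanish outside a ball of radius $\gamma R_0$. Put $U=|u_{xx}|$ and $\Phi=M_sU+\gamma^{-\beta}M_s(L_0u)$. Then for $t>0$ and $\Lambda\ge1$,
$$
|\{U>\Lambda t\}|\le N(\gamma^\beta+\Lambda^{-q})\,|\{\Phi>t\}|.
$$
\end{thm}

\begin{proof}
Let $B=B_r(x_0)$ contain a point at which $\Phi\le t$. Then
$$
(U^s)^{1/s}_{B_{4r}(x_0)}\le Nt,\qquad(|L_0u|^s)^{1/s}_{B_{4r}(x_0)}\le N\gamma^\beta t.
$$
We claim that $U\le U_1+U_2$ in $B$, where $U_1,U_2\ge0$ and
$$
(U_1)_B\le N\gamma^\beta t,\qquad(U_2^q)_B\le Nt^q.
$$
If $4r\le R_0$, we bring $B_{4r}(x_0)$ to standard position, dividing $u$ by $r^2$, and use Lemma \ref{approx} with $F=0$. The claim then holds with $U_1=|(u-V\circ\psi)_{xx}|$ and $U_2=|(V\circ\psi)_{xx}|$. If $4r>R_0$, the support of $U$ has measure at most $(4\gamma)^d|B|$, so $(U)_B\le N\gamma^{d(1-1/s)}t$ by H\"older's inequality. As $\beta<1-1/s$, we can take $U_1=U$ and $U_2=0$.

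The claim and Chebyshev's inequality yield
\begin{equation}\label{density}
|\{U>\Lambda t\}\cap B|\le N(\gamma^\beta+\Lambda^{-q})|B|.
\end{equation}
The set $\Omega=\{\Phi>t\}$ is open and bounded, and it contains $\{U>\Lambda t\}$. Consider the balls with centers $x\in\Omega$ and radii $\operatorname{dist}(x,\Omega^c)$. By Vitali's lemma there is a disjoint subfamily whose fivefold enlargements cover $\Omega$. Each enlarged ball meets $\Omega^c$ and so satisfies \eqref{density}. Summing over these balls gives the result.
\end{proof}

\begin{cor}\label{cor}
There is a $\gamma=\gamma(d,\delta,\kappa,p)>0$ such that, under Assumption \ref{as2} $(\kappa,\gamma)$, for all $u\in C_0^\infty(\bR^d)$,
$$
\|u_{xx}\|_{L_p}\le N\|L_0u\|_{L_p}+N'\|u\|_{W^1_p}.
$$
\end{cor}

\begin{proof}
First let $u$ be as in Theorem \ref{level}. Multiply the inequality there by $pt^{p-1}$ and integrate in $t$. Since $M_s$ is bounded on $L_p$,
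$$
\|U\|_{L_p}^p\le N_1(\Lambda^p\gamma^\beta+\Lambda^{p-q})\big(\|U\|_{L_p}^p+\gamma^{-\beta p}\|L_0u\|_{L_p}^p\big)
$$
with $N_1=N_1(d,\delta,\kappa,p)$. Choose $\Lambda$ so that $N_1\Lambda^{p-q}\le1/4$, and then $\gamma\le1/10$ so that $N_1\Lambda^p\gamma^\beta\le1/4$. We get $\|u_{xx}\|_{L_p}\le N\|L_0u\|_{L_p}$.

For general $u$, apply this to $\zeta(\cdot-x_0)u$, where $\zeta\in C_0^\infty(B_{\gamma R_0})$ and $\|\zeta\|_{L_p}=1$. Then take $p$th powers and integrate in $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operators $tL+(1-t)\Delta$ satisfy our assumptions with the same constants. So it suffices to prove \eqref{est} for $u\in C_0^\infty(\bR^d)$. We use Agmon's device, as in \cite{Kr09}.

The operator $L_0+D_{d+1}^2$ in $\bR^{d+1}$ satisfies Assumption \ref{as2} $(\kappa,N(d)\gamma)$. To see this, enclose a ball in a cylinder, and use the map $(\psi,x^{d+1})$ and the matrix $\hat a\oplus1$. For small $\gamma$ we can therefore apply Corollary \ref{cor} in $\bR^{d+1}$ to the real and imaginary parts of $u(x)\eta(x^{d+1})\exp(\ri\sqrt\lambda x^{d+1})$, where $0\ne\eta\in C_0^\infty(\bR)$ is fixed. For $\lambda\ge1$ this gives
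$$
\lambda\|u\|_{L_p}+\|u_{xx}\|_{L_p}\le N\|L_0u-\lambda u\|_{L_p}+N'\big(\|u_x\|_{L_p}+\sqrt\lambda\|u\|_{L_p}\big).
$$
By interpolation we may add $\sqrt\lambda\|u_x\|_{L_p}$ to the left-hand side, and by increasing $N'$ we may replace $L_0$ with $L$. The last term is then at most $N'\lambda^{-1/2}$ times the left-hand side, and it is absorbed for large $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{weak}}\label{sec_weak}

In this section $\kappa=\delta^{-2}$ and $N=N(d,\delta)$. Put $\beta=\delta^2/4$ and define $s_0,q\in J_\kappa$ by $1/s_0=1/2+\beta$ and $1/q=1/2-\beta$. We study \emph{nonnegative} functions $G,g\in L_1$ such that
\begin{equation}\label{adj}
\int(\lambda v-L_0v)\,G\,dx=\lambda\int vg\,dx
\end{equation}
for all $v\in C_0^\infty(\bR^d)$. By mollification and dominated convergence, \eqref{adj} then holds for all $v\in C^{1,1}$ with compact support.

The first lemma is a local form of the Aleksandrov--Krylov estimate, and the proof is the usual one (compare \cite{Kr80,FaS}). The point for us is that the exponent in \eqref{A2} is $2$ rather than $d$.

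\begin{lem}\label{aleks}
Let $0<\lambda\le1$, let $B_4$ be in standard position, and put $m=\int_{B_2}(G+g)\,dx$. Then for nonnegative Borel functions $H$ on $\bR^d$ and on $\bR^2$, respectively,
\begin{align}
\int_{B_1}HG\,dx&\le Nm\|H\|_{L_d(B_1)},\label{Ad}\\
\int_{B_1}H(\psi^1,\psi^2)\,G\,dx&\le Nm\|H\|_{L_2(B_3')}.\label{A2}
\end{align}
Furthermore, if $\zeta\in C_0^\infty(B_1)$ and $\zn V<\infty$, then $v=\zeta\cdot(V\circ\psi)$ satisfies \eqref{adj} and
\begin{equation}\label{test}
\int|\lambda v-L_0v|\,G\,dx\le Nm\|\zeta\|_{C^2}\zn V.
\end{equation}
\end{lem}

\begin{proof}
Let $n\in\{2,d\}$ and $\pi=(\psi^1,\dots,\psi^n)$. Let $D$ be the ball of radius $3$ about the origin in $\bR^n$, and let $H$ be smooth and positive on $\bar D$. By \cite{CNS} there is a convex $W\in C^\infty(\bar D)$ with $\det D^2W=H^n$ in $D$ and $W=0$ on $\partial D$. Aleksandrov's maximum principle gives $|W|\le N\|H\|_{L_n(D)}$. By convexity the gradient of $W$ has the same bound in the ball of radius $5/2$, which contains $\pi(B_2)$.

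We have $\pi_xa\pi_x^*\ge(\delta/2)I$, and $\Delta W\ge H$ by the inequality of arithmetic and geometric means. Take $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Then $v=\chi\cdot(W\circ\pi)$ satisfies
$$
L_0v\ge(\delta/2)\,\chi\,H\circ\pi-N\|H\|_{L_n(D)}1_{B_2}\quad\text{a.e.}
$$
On the other hand, by \eqref{adj},
$$
\int GL_0v\,dx=\lambda\int v(G-g)\,dx\le Nm\|H\|_{L_n(D)}.
$$
Hence $\int_{B_1}(H\circ\pi)G\,dx\le Nm\|H\|_{L_n(D)}$. By duality, the image of the measure $1_{B_1}G\,dx$ under $\pi$ has a density whose norm in $L_{n/(n-1)}(D)$ is at most $Nm$. For $n=2$ this is \eqref{A2}. For $n=d$ it gives \eqref{Ad} after a change of variables.

For $v=\zeta\cdot(V\circ\psi)$ we have $|\lambda v-L_0v|\le N\|\zeta\|_{C^2}V^*(\psi^1,\psi^2)$ almost everywhere in $B_1$. So \eqref{test} follows from \eqref{A2} and \eqref{embed}. Finally, \eqref{adj} holds if $V$ is replaced by its mollifications $V_i$, and $\zn{V-V_i}\to0$. We pass to the limit using \eqref{test} and \eqref{embed}.
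\end{proof}

Let $\lambda_0$ be the constant of Theorem \ref{main} for the operator $L_0$ and $p=2$.

\begin{thm}\label{green}
There is a $\gamma=\gamma(d,\delta)>0$ such that under Assumption \ref{as2} $(\delta^{-2},\gamma)$ the following holds. If $\lambda\ge\lambda_0$, the nonnegative functions $G,g\in L_1$ satisfy \eqref{adj}, and $g\in L_2$, then $\|G\|_{L_2}\le N\|g\|_{L_2}$.
\end{thm}

\begin{proof}
We take $\gamma\le1/10$ not larger than the constant of Theorem \ref{main} for $p=2$. It will be decreased once more below, and the constants $N$ do not depend on it. Let $x_i$ enumerate the lattice $d^{-1}\mathbb Z^d$. Fix a nonnegative $\zeta\in C_0^\infty(B_1)$ such that the functions $\zeta_i=\zeta(\cdot-x_i)$ sum to $1$.

\emph{Step 1. Reduction to a fixed scale.} Replace $a(x)$, $G(x)$, $g(x)$, $\lambda$, $R_0$ by $a(\varepsilon x)$, $G(\varepsilon x)$, $g(\varepsilon x)$, $\varepsilon^2\lambda$, $R_0/\varepsilon$. This preserves \eqref{adj}, the solvability in $W^2_2$, and \eqref{est} with its constant. For all small $\varepsilon$ the new parameters satisfy $\lambda\le\gamma$ and $R_0\ge4$. In this situation we will prove that
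\begin{equation}\label{discrete}
S:=\Big(\sum_ic_i^2\Big)^{1/2}\le N\|g\|_{L_2},\qquad\text{where}\quad c_i=\int\zeta_iG\,dx.
\end{equation}
This is enough. Indeed, in terms of the original $G$ and $g$, \eqref{discrete} implies that for $\phi\in C_0^\infty(\bR^d)$
$$
\Big|\int\sum_i\phi(\varepsilon x_i)\zeta_i(x/\varepsilon)G(x)\,dx\Big|\le N\Big(\varepsilon^d\sum_i\phi^2(\varepsilon x_i)\Big)^{1/2}\|g\|_{L_2}.
$$
Letting $\varepsilon\to0$ we get $|\int\phi G\,dx|\le N\|\phi\|_{L_2}\|g\|_{L_2}$.

Note that $S<\infty$, because $\sum c_i=\|G\|_{L_1}$. Put $f=\sum c_i\zeta_i$, so that $\int fG\,dx=S^2$ and $\|f\|_{L_2}\le NS$. Let $u\in W^2_2$ solve $\lambda u-L_0u=f$, and set
$$
E_i=\|u_{xx}\|_{L_2(B_4(x_i))}+\lambda\|u\|_{L_2(B_4(x_i))}+\|f\|_{C^d(B_4(x_i))},
$$
$$
m_i=\int_{B_2(x_i)}(G+g)\,dx.
$$
By \eqref{est} and the bounded overlap of the balls,
\begin{equation}\label{sums}
\sum_iE_i^2\le NS^2,\qquad\sum_im_i^2\le N(S+\|g\|_{L_2})^2.
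\end{equation}
We do not yet know that $u$ can be substituted in \eqref{adj}, so we build an admissible replacement for it.

\emph{Step 2. Local replacements.} Fix $i$ and use coordinates in which $B_4(x_i)=B_4$ is in standard position. Let $\ell_i$ be the affine function associated with $u$ in Lemma \ref{approx}. By Poincar\'e's inequality,
\begin{equation}\label{affine}
\|u-\ell_i\|_{L_2(B_4(x_i))}\le NE_i,\qquad\lambda\|\ell_i\|_{C^1(B_4(x_i))}\le NE_i.
\end{equation}
Apply Lemma \ref{approx} with $s=2$ and $F=\lambda\ell_i-f$. Here $E\le NE_i$, $L_0u-F=\lambda(u-\ell_i)$, and $\lambda\le\gamma$. We get a $V$ with $\zn V\le NE_i$. By the lemma and \eqref{embed}, the function $h_i=\ell_i+V\circ\psi$ satisfies
\begin{equation}\label{hi}
\|u-h_i\|_{W^1_1(B_1(x_i))}\le N\gamma^\beta E_i,\qquad\|h_i-\ell_i\|_{W^1_\infty(B_1(x_i))}\le NE_i.
\end{equation}

Let $r_i=\lambda h_i-L_0h_i-f$. In $B_1$ we have $(\hat LV)\circ\psi=F\circ\psi$, and therefore
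$$
r_i=\lambda V\circ\psi+[F-F\circ\psi]+\big[(\hat LV)\circ\psi-L_0(V\circ\psi)\big].
$$
By \eqref{chain}, $|r_i|\le N\gamma E_i+\theta V^*(\psi^1,\psi^2)$. From \eqref{Ad} and \eqref{theta}, and from \eqref{A2} and \eqref{embed}, we get
$$
\int_{B_1}\theta^{q/(q-2)}G\,dx\le N\gamma^{1/d}m_i,\qquad\int_{B_1}V^*(\psi^1,\psi^2)^{q/2}G\,dx\le NE_i^{q/2}m_i.
$$
Since $(q-2)/q=2\beta$, H\"older's inequality yields
\begin{equation}\label{err1}
\int_{B_1(x_i)}|r_i|\,G\,dx\le N\gamma^{2\beta/d}E_im_i.
\end{equation}

\emph{Step 3. Neighboring replacements.} Let $D_{ik}=B_1(x_i)\cap B_1(x_k)$ be nonempty. Then $B_2(x_i)\subset B_4(x_k)$. By \eqref{affine}, the affine function $\ell_i-\ell_k$ has norm at most $N(E_i+E_k)$ in $L_2(B_2(x_i))$, and hence in $C^1(B_2(x_i))$. Put
$$
H_{ik}=\big(|h_i-h_k|+|(h_i-h_k)_x|\big)1_{D_{ik}}.
$$
By \eqref{hi},
$$
\|H_{ik}\|_{L_\infty}\le N(E_i+E_k),\qquad\|H_{ik}\|_{L_1}\le N\gamma^\beta(E_i+E_k).
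$$
Interpolating between these bounds and using \eqref{Ad}, we obtain
\begin{equation}\label{err2}
\int H_{ik}G\,dx\le N\gamma^{\beta/d}(E_i+E_k)m_i.
\end{equation}

\emph{Step 4. Patching.} By Lemma \ref{aleks}, \eqref{adj} holds for each $v_i=\zeta_ih_i$. By \eqref{test}, \eqref{affine}, and \eqref{hi},
$$
\int|\lambda v_i-L_0v_i|\,G\,dx\le N\lambda^{-1}E_im_i,\qquad\lambda|v_i|\le NE_i.
$$
In view of \eqref{sums} we may sum these identities under the integral sign, which gives
\begin{equation}\label{summed}
\int\sum_i(\lambda v_i-L_0v_i)\,G\,dx=\lambda\sum_i\int v_ig\,dx\le NS\|g\|_{L_2}.
\end{equation}
The first order operators $C_ih=L_0(\zeta_ih)-\zeta_iL_0h$ have bounded coefficients supported in $B_1(x_i)$, and $\sum_iC_i=0$. Hence
$$
\sum_i(\lambda v_i-L_0v_i)=f+\sum_i\zeta_ir_i-\sum_{i,k}\zeta_kC_i(h_i-h_k),
$$
and $|\zeta_kC_i(h_i-h_k)|\le NH_{ik}$. For each $i$ there are at most $N$ indices $k$ with $D_{ik}\ne\emptyset$. Thus \eqref{summed}, \eqref{err1}, \eqref{err2}, and \eqref{sums} imply
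$$
S^2=\int fG\,dx\le NS\|g\|_{L_2}+N_1\gamma^{\beta/d}S(S+\|g\|_{L_2})
$$
with $N_1=N_1(d,\delta)$. We choose $\gamma$ so that $N_1\gamma^{\beta/d}\le1/2$. Since $S$ is finite, \eqref{discrete} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Existence holds for all bounded measurable uniformly nondegenerate coefficients \cite[Chapter 2]{Kr80}. By Girsanov's theorem (see \cite[Section 6.4]{SV}), in proving uniqueness we may assume that $b=0$.

Consider any solution, with any initial law, and any $\lambda>0$. Krylov's estimate \cite[Chapter 2]{Kr80} says that the probability measure
$$
\mu_\lambda(\Gamma)=\lambda\,\bE\int_0^\infty e^{-\lambda t}1_\Gamma(X_t)\,dt
$$
has a density $G$, whose norm in $L_{d/(d-1)}$ is bounded in terms of $d$, $\delta$, and $\lambda$. If $X_0$ has a density $g$, then the martingale property gives \eqref{adj}.

Take $\gamma$ from Theorem \ref{green}. Fix $\lambda\ge\lambda_0$ and $f\in C_0^\infty(\bR^d)$, and let $u\in W^2_2$ solve $\lambda u-L_0u=f$. If $G$ and $g$ are as in Theorem \ref{green}, then $G\in L_2$. So \eqref{adj} extends to $v\in W^2_2$, and
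\begin{equation}\label{dual}
\int fG\,dx=\lambda\int ug\,dx.
\end{equation}

Next we show that $u$ has a bounded continuous version. Let $a_n$ be mollifications of $a$, converging to $a$ almost everywhere, and let $u_n$ be the bounded classical solutions of $\lambda u_n-a_n^{jk}D_jD_ku_n=f$. We have $|u_n|\le\lambda^{-1}\sup|f|$, and the $u_n$ are uniformly H\"older continuous by the Krylov--Safonov theorem \cite{KS}. So a subsequence converges locally uniformly to a bounded continuous $\bar u$.

Let $g$ be a bounded probability density. Let $G_n$ be the density of $\mu_\lambda$ for the diffusion with matrix $a_n$ and initial density $g$. Then $\int fG_n\,dx=\lambda\int u_ng\,dx$. A further subsequence of $G_n$ converges weakly in $L_{d/(d-1)}$ to a nonnegative $G\in L_1$. This $G$ satisfies \eqref{adj}, because $a_n^{jk}v_{x^jx^k}\to L_0v$ in $L_d$ for $v\in C_0^\infty$. By \eqref{dual}, $\int\bar ug\,dx=\int ug\,dx$. As $g$ is arbitrary, $u=\bar u$ almost everywhere.

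Now \eqref{dual} says that
\begin{equation}\label{repr}
\bE\int_0^\infty e^{-\lambda t}f(X_t)\,dt=\bE\,\bar u(X_0)
\end{equation}
for every solution whose initial law has a bounded density. If the initial density $g$ is unbounded, we condition on $\{g(X_0)\le k\}$ and let $k\to\infty$, and we obtain \eqref{repr} again.

Finally, take any solution with $X_0=x$. Let $\tau$ be an independent exponential random variable with mean $1$. The law of the process $X_{\tau/n+t}$, $t\ge0$, solves the martingale problem, and its initial law $\mu_n$ has a density. Hence \eqref{repr} holds for this process. Letting $n\to\infty$ and using the continuity of the paths and of $\bar u$, we get
$$
\int_0^\infty e^{-\lambda t}\,\bE f(X_t)\,dt=\bar u(x).
$$
The right-hand side does not depend on the solution. Since $\lambda\ge\lambda_0$ and $f$ are arbitrary and $\bE f(X_t)$ is continuous in $t$, all solutions starting from $x$ have the same one-dimensional distributions. This holds for every $x$, and therefore the solution is unique (see \cite[Section 6.2]{SV}).
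\end{proof}

\end{document}
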